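\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{rules}{Rule}
\renewcommand{\therules}{\Alph{rules}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sharp security limits for chaotic communications\\ over noisy channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Design rules for chaotic communications ask for a large key space and for a
receiver that tolerates noise. They do not say how much security is compatible
with the second demand. We answer this question for self-synchronizing systems.
A single attack, which uses neither the key nor the equations of the transmitter,
learns to read every such system. The number of known plaintext bits it needs is
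governed by the size of the best error-correcting code that fits in the
synchronization window. On every channel this is optimal, up to constant factors
in the size and in the error probability of the code. On the Gaussian channel we
determine the largest possible key lifetime to second order. For transmitters
without memory we also determine the lifetime against distinguishing attacks,
whose exponent is two thirds of the capacity. The results are stated as
quantitative design rules. For example, at a signal-to-noise ratio of $-30$~dB
and a bit error rate of $10^{-3}$, security of 100 bits requires a window of more
than $7\times10^4$ samples, whatever the key length.
\end{abstract}

\noindent\textbf{Keywords:} Chaos; synchronization; cryptanalysis; channel
coding; design rules

\section{Introduction}
\label{sec:intro}

Communication by synchronized chaos has been studied since the work of Pecora and
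Carroll \cite{PC}. Its practical appeal is that the receiver needs no initial
state from the transmitter. It is switched on, it is driven for a while by the
noisy incoming signal, and then it starts to deliver the message. Masking,
switching and modulation schemes work in this way, and are the analog relatives
of self-synchronizing stream ciphers \cite{Maurer,MAD}. Digital chaotic ciphers
whose two ends keep a common state from the outset form a second family, which
is not considered here.

Many synchronized schemes have been broken, by forecasting \cite{Short}, by
return maps \cite{PCer} and more recently by reservoir computing \cite{Antonik}.
From the early attacks \'Alvarez and Li \cite{AL03} drew fourteen design rules,
which they later extended \cite{AL06}. Their Rule~13 asks for more than $2^{100}$
keys, and their Rule~14 asks that the system work over a noisy channel. They
observed that synchronization tends to destroy the sensitivity to the key. Later
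papers added further advice \cite{AAL,Teh} and showed that insecure ciphers pass
the customary statistical tests \cite{Preis}.

These attacks were demonstrated on particular systems, and the rules are a check
list. For a noiseless binary receiver with $n$ bits of memory there is an obvious
limit, since a table of $2^n$ entries replaces the key. An analog signal need
never repeat, so this argument does not apply to it. To our knowledge, the
security of the best noise-tolerant self-synchronizing system has not been
determined.

In this paper we determine it. Let $\delta$ be the bit error rate of the
receiver. Let $T_1(\delta,\eta)$ be the number of known plaintext bits needed to
read the best such system with error rate $\eta$. Let $M(\eps)$ be the size of
the largest code with error probability $\eps$ that fits in the synchronization
window. We prove that, for every channel and $0<12\delta<\eta<1/2$,
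\begin{equation}\label{eq:main}
\tfrac14\,M(\delta/2)\;\le\;T_1(\delta,\eta)\;\le\;
\bigl\lceil \tfrac3\eta\,M(12\delta/\eta)\bigr\rceil .
\end{equation}
For a window of $n$ samples of a Gaussian channel with capacity $C$ and
dispersion $V$, and for fixed $0<\delta<\eta<1/2$, we prove
\begin{equation}\label{eq:law1}
\ln T_1(\delta,\eta)=nC+\sqrt{nV}\,\Phi^{-1}(\delta/\eta)+O(\ln n),
\end{equation}
where $\Phi$ is the standard normal distribution function. Finally, let
$T_2(\delta)$ be the number of chosen bits needed to tell real from random
encryption for the best memoryless transmitter. On the same channel,
\begin{equation}\label{eq:law2}
\ln T_2(\delta)=\tfrac23\bigl(nC+\sqrt{nV}\,\Phi^{-1}(2\delta)\bigr)+O(\ln n).
\end{equation}
The factor is $2/3$, and not the $1/2$ of the birthday bound. All three upper
bounds come from explicit attacks whose running time does not depend on the key
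length.

Several of our tools are known. The closest result is the resolvability theorem
of Han and Verd\'u \cite{HV}: about $e^{nC}$ random inputs approximate the output
law of a channel. For independent windows it can be used to obtain the leading
term of the upper bound in \eqref{eq:law1}. Our argument is different. It covers
arbitrary trajectories, and it gives the dependence on $\delta$ and $\eta$ in
\eqref{eq:main} and \eqref{eq:law1}. It uses the potential method of sequential
prediction \cite{CL}, in a setting related to smoothed online learning
\cite{HRS}. The coding estimates are those of finite blocklength theory
\cite{Hayashi,PPV}. The exponent $2/3$ is known from testing the closeness of
distributions on a finite set \cite{Batu,Valiant,CDVV}. We adapt the hard
instances of that problem to encryption, and extend its test to arbitrary
channels.

Sec.~\ref{sec:impl} describes the systems under study. Sec.~\ref{sec:key} defines
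the key lifetimes and gives the ciphers that bound them from below.
Sec.~\ref{sec:analysis} presents the attacks, proves \eqref{eq:main} and treats
low-dimensional chaos. Sec.~\ref{sec:channel} proves \eqref{eq:law1} and
\eqref{eq:law2}, and Sec.~\ref{sec:concl} discusses the scope of the results. Our
rules carry letters, to keep them apart from those of \cite{AL03}.

\section{The implementation}
\label{sec:impl}

Only two features of an implementation enter our analysis: how long the receiver
must listen, and which signals it may hear during that time.

\subsection{The synchronization window}

The plaintext is a sequence of bits $b_1,b_2,\ldots\in\{+1,-1\}$. For an analog
message these may be the signs of its samples. Suppose that the receiver is
switched on $n$ samples before it has to decide on $b_t$. We call the noiseless
signal $x_t$ sent during those samples the $t$-th \emph{window}. Windows may
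overlap, and their timing is public.

Windows belong to a set $\X$ of admissible signals. The channel turns $x\in\X$
into an output $y$ with density $w_x(y)$, jointly measurable, with respect to a
fixed $\sigma$-finite measure $dy$. The input and output spaces are otherwise
arbitrary. The channel is public and does not depend on the key. We write $w_t$
for $w_{x_t}$.

\begin{definition}\label{def:sys}
A \emph{self-synchronizing system} consists of a random key $v$, a transmitter
that produces windows $x_t\in\X$ from $v$ and the plaintext in any manner, and a
possibly randomized receiver $D_v$ that maps outputs to bits and does not depend
on $t$. Put
\begin{equation}\label{eq:deltat}
\delta_t=\int w_t(y)\Pr[D_v(y)\ne b_t]\,dy .
\end{equation}
The system is \emph{$\delta$-reliable} if $\E\,\delta_t\le\delta$ for every key
and every $t$ when the plaintext bits are independent and uniform. It is
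\emph{memoryless} if, given the key, each $x_t$ is drawn independently from a law
that depends only on $b_t$.
\end{definition}

In a chaotic scheme, $D_v$ starts the response system from a fixed state, drives
it with $y$ and applies the detector. Chaos shift keying is memoryless if the
generator is restarted from a fresh random state for each bit and the window is
one bit period. In general the transmitter may have any internal state.

\begin{rules}
A design should state its synchronization window, and the bit error rate of a
receiver that has listened for only that long over the intended channel.
\end{rules}

\subsection{The signal set}

We measure the size of $\X$ in two standard ways. For $0<\eps<1$, let $M(\eps)$
be the largest $M$ for which some words $\xi_1,\ldots,\xi_M\in\X$, not
necessarily distinct, can be decoded with average error probability at most
$\eps$. Since maximum likelihood decoding is optimal, the condition is
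\begin{equation}\label{eq:code}
\int\max_j w_{\xi_j}(y)\,dy\ge(1-\eps)M .
\end{equation}
We assume that $M(\eps)$ is finite. Secondly, we call $\X$
\emph{$(\lambda,\eps)$-dominated} if there is a probability density $q$ such that
\[
\int w_x(y)\,\mathbf 1[w_x(y)\le\lambda q(y)]\,dy\ge\eps
\qquad\text{for all }x\in\X .
\]
The two notions are linked by a familiar converse bound \cite{PPV}.

\begin{lemma}\label{lem:conv}
If $\X$ is $(\lambda,\eps)$-dominated and $\eps'<\eps$, then
$M(\eps')\le\lambda/(\eps-\eps')$.
\end{lemma}

\begin{proof}
We have $\max_jw_{\xi_j}\le\lambda q+\sum_jw_{\xi_j}\mathbf 1[w_{\xi_j}>\lambda q]$.
Integration and \eqref{eq:code} give $(1-\eps')M\le\lambda+(1-\eps)M$.
\end{proof}

In the constructions we allow the decoder to declare an erasure. An
\emph{$(M,\eps,\eps')$-code} has $M$ words in $\X$ and a decoder with the
following property. For every word sent, the probability of an erasure or a wrong
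index is at most $\eps$, and that of a wrong index is at most $\eps'$.

\section{The key}
\label{sec:key}

We place no limit on the length of the key. We ask instead for how many bits one
key can be used.

\subsection{Key lifetime}

The attacker knows the design and the channel, and records the windows at the
output of the transmitter. In a \emph{known plaintext attack} she sees
$x_1,b_1,\ldots,x_{t-1},b_{t-1}$ and $x_t$, and guesses $b_t$. The plaintext bits
are independent and uniform.

In a \emph{distinguishing attack} she submits bits of her choice, adaptively, and
sees the resulting windows. In the real case the transmitter encrypts her bits.
In the ideal case it encrypts independent uniform bits. Her advantage is the
difference between the probabilities that she answers ``real'' in the two cases.
This is the real-or-random game of \cite{BDJR}.

\begin{definition}
$T_1(\delta,\eta)$ is the least $T$ such that every $\delta$-reliable system
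admits a known plaintext attack whose expected fraction of errors on
$b_1,\ldots,b_T$ is at most $\eta$. $T_2(\delta)$ is the least $T$ such that every
memoryless $\delta$-reliable system admits a distinguishing attack with at most
$T$ queries and advantage at least $1/2$.
\end{definition}

In the next two ciphers the key is a uniformly random permutation $\pi$ of
$\{1,\ldots,M\}$, so their security is unconditional. For a short key, $\pi$ can
be replaced by a block cipher. This adds to each security bound the advantage of
telling that block cipher from a random permutation, once for each game played.

\subsection{A cipher with a counter}

Take an $(M,\eps,\eps')$-code with $M\ge2$. For $t\le\lfloor M/2\rfloor$, send
$\xi_{\pi(2t)}$ if $b_t=+1$ and $\xi_{\pi(2t-1)}$ if $b_t=-1$. Afterwards restart
the counter. The receiver decodes an index $j$ and reads the parity of
$\pi^{-1}(j)$, or tosses a coin on an erasure. It does not need the counter. This
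is encode-then-encipher encryption \cite{BR} followed by a channel code.

\begin{proposition}\label{prop:counter}
This system is $\frac12(\eps+\eps')$-reliable. Its first $\lfloor M/2\rfloor$
windows are independent of the plaintext.
\end{proposition}

\begin{proof}
An erasure causes a bit error with probability $1/2$ and a wrong index with
probability at most $1$. The permutation is evaluated at distinct points, so each
new value is uniform among the unused ones, whatever the plaintext.
\end{proof}

\subsection{A memoryless cipher}

If the counter is replaced by a random number, windows start to repeat after
about $\sqrt M$ bits, and each repetition shows that two bits are equal. A small
decryption error allows these repetitions to be hidden among meaningless ones.
The device is the mixture of heavy and light elements from
\cite{Batu,Valiant}.

Take an $(M,\eps,\eps')$-code, a positive integer $T\le M/12$ and $0<\gamma<1$.
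Put $m=4T$, $N=\lfloor M/3\rfloor$ and $H=\lceil\gamma m\rceil$, so that
$H\le m\le N$. Fix disjoint sets of indices $I_+,I_-,I_0$ of sizes $N,N,H$. To
encrypt $b$, choose $i$ uniformly in $I_0$ with probability $\gamma$, and
uniformly in $I_b$ otherwise. Send $\xi_{\pi(i)}$. The receiver outputs $b$ if it
decodes an index in $\pi(I_b)$, and tosses a coin in all other cases. We call the
indices in $I_0$ \emph{decoys} and those in $I_+\cup I_-$ \emph{genuine}.

\begin{proposition}\label{prop:decoy}
This system is memoryless and $\frac12(\gamma+\eps+\eps')$-reliable. There is an
absolute constant $c$ such that every distinguishing attack with at most $T$
queries has advantage at most
\[
c\Bigl(\frac{T^{3/2}}{M\sqrt\gamma}+e^{-\gamma^2T/c}\Bigr).
\]
\end{proposition}

\begin{proof}
Decoys add at most $\gamma/2$ to the error in Proposition~\ref{prop:counter}. For
the security bound we may assume $\gamma^2T\ge1$ and $m^{3/2}\le N$, as it is
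otherwise trivial for large $c$.

\emph{Reduction to a sample.} Submit $m$ independent uniform bits, which we call
labels, and record the pairs $(\pi(i_t),b_t)$. By Hoeffding's inequality each
label occurs at least $T$ times, except with probability $2e^{-T/2}$. Given such
labels, we simulate an adaptive attack exactly by answering each query $b$ with
the next unused record labelled $b$. It therefore suffices to bound the total
variation distance between the real and the ideal sample.

In both cases the $i_t$ are independent, with probability $\gamma/H$ for each
decoy and $(1-\gamma)/(2N)$ for each genuine index. Given the indices, the ideal
labels are fair coins. The real labels are fair coins at decoys, and equal $b$ at
indices in $I_b$. Since $\pi$ is uniform, the values $\pi(i_t)$ reveal only the
partition $\Pi$ of $\{1,\ldots,m\}$ into blocks of equal indices.

\emph{Independent signs.} Given $\Pi$ and the set of genuine blocks, the real
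signs of these blocks are drawn without replacement from $N$ signs of each kind.
Couple the draws with fair coins. If the earlier draws have sum $Z$, the next one
has bias at most $|Z|/(2N)$, and for fair coins $\E|Z|\le\sqrt m$. So at a cost of
$m^{3/2}/(2N)$ we may give the genuine blocks independent fair signs.

\emph{Blocks of size two.} A genuine block of size at least three occurs with
probability at most $\binom m3(2N)^{-2}\le m^{3/2}/N$. Let $h_0$ and $h_1$ be the
numbers of decoy and genuine blocks of size two. Condition on $\Pi$, on $h_1$ and
on the absence of larger genuine blocks. By symmetry, the genuine pairs form a
uniformly random subset of size $h_1$ of the $h_0+h_1$ pairs.

In both cases the labels outside the pairs, and the first label of each pair, are
now independent fair coins. Independently of them, the set of pairs with two
equal labels is uniform given its size. This size has law
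$h_1+\mathrm{Bin}(h_0,\frac12)$ in the real case and
$\mathrm{Bin}(h_0+h_1,\frac12)$ in the ideal case. By unimodality, shifting
$\mathrm{Bin}(h_0,\frac12)$ by one changes it in total variation by its largest
atom, which is at most $h_0^{-1/2}$. The conditional distance is thus at most
$h_1/\sqrt{h_0}$ when $h_0>0$.

\emph{Counting pairs.} We have $\E h_1\le m^2/(4N)$. Since
$\gamma m\le H\le2\gamma m$,
\[
\E h_0=H\binom m2\Bigl(\frac\gamma H\Bigr)^2\Bigl(1-\frac\gamma H\Bigr)^{m-2}
\ge\frac{\gamma m}{8e}\ge\frac{\gamma m}{22}.
\]
Changing one index changes $h_0$ by at most $2$. By McDiarmid's inequality
\cite{McD}, $h_0\ge\gamma m/44$ except with probability $e^{-\gamma^2m/3872}$. The
advantage is therefore at most
\[
2e^{-T/2}+\frac{3m^{3/2}}{2N}+\frac{m^2}{4N}\sqrt{\frac{44}{\gamma m}}
+e^{-\gamma^2m/3872},
\]
which has the stated form.
\end{proof}

\section{Security analysis}
\label{sec:analysis}

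We now give two attacks showing that no design does much better than these
ciphers. Both need only to draw samples from the densities $w_x$ and to evaluate
them.

\subsection{A universal known plaintext attack}

The attacker adds simulated noise to the new window and asks which of the known
windows could have produced the result. Before guessing $b_t$ she forms
\[
S_t^\pm(y)=\sum_{s<t,\ b_s=\pm1}w_s(y),\qquad S_t=S_t^++S_t^- .
\]
Fix positive integers $k$ and $K$. Define
$\varphi(u,u')=(u^{-k}+u'^{-k})^{-1/k}$ for $u,u'>0$, and $\varphi=0$ on the axes.
This function is continuous and satisfies $0\le\varphi\le\min(u,u')$. Put
\begin{align*}
g_t^+&=\varphi(S_t^++w_t,\,S_t^-)-\varphi(S_t^+,S_t^-),\\
g_t^-&=\varphi(S_t^+,\,S_t^-+w_t)-\varphi(S_t^+,S_t^-).
\end{align*}

\medskip\noindent\textbf{The attack.} Draw $y$ from $w_t$. Answer $+1$ with
probability $g_t^-(y)/w_t(y)$ and $-1$ with probability $g_t^+(y)/w_t(y)$.
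Otherwise draw again. After $K$ trials without an answer, toss a coin.
\medskip

A guess costs at most $Kt$ evaluations of a density. The next lemma shows that
the probabilities are legitimate, and that a trial is likely to give an answer
when the known windows explain $y$ well. We omit $t$ and $y$ from the notation.

\begin{lemma}\label{lem:pot}
\begin{enumerate}
\item[(i)] $g^\pm\ge0$ and $g^++g^-\le w$.
\item[(ii)] If $k=1$, then $g^++g^-\ge\frac14\min(w,S)$.
\item[(iii)] If $S\ge8k^2w$, then $g^++g^-\ge(1-2/k)w$.
\end{enumerate}
\end{lemma}

\begin{proof}
By continuity and symmetry assume $0<S^+\le S^-$. Put $r=S^+/S^-$ and
$\alpha=w/S^-$. The derivative of $\varphi(u,u')$ in $u$ is $f(u/u')$, where
$f(r)=(1+r^k)^{-1-1/k}$ is positive and decreasing. Hence
\[
wf(r+\alpha)\le g^+\le wf(r),\qquad
wf\bigl((1+\alpha)/r\bigr)\le g^-\le wf(1/r).
\]
With $p=1/(1+r^k)$ we have $f(r)+f(1/r)=p^{1+1/k}+(1-p)^{1+1/k}$, which lies
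between $2^{-1/k}$ and $1$. This proves (i).

For $k=1$, direct computation gives
\[
g^++g^-=\frac{w\,\bigl((S^+)^2+(S^-)^2\bigr)}{S(S+w)}
\ge\frac{wS}{2(S+w)}\ge\frac14\min(w,S).
\]

For (iii), note that $\alpha\le2w/S\le1/(4k^2)$. Since
$|f'(r)|=(k+1)r^{k-1}(1+r^k)^{-2-1/k}\le k+1$ everywhere, we have
$f(r+\alpha)\ge f(r)-(k+1)\alpha$. Also
\[
f\bigl((1+\alpha)/r\bigr)\ge(1+\alpha)^{-k-1}f(1/r)\ge f(1/r)-(k+1)\alpha .
\]
The sum of these two lower bounds is at least $2^{-1/k}-4k\alpha\ge1-2/k$.
\end{proof}

The following theorem concerns one arbitrary sequence of windows. It needs no
stationarity, mixing or smoothness.

\begin{theorem}\label{thm:attack}
Let $(x_t,b_t)$, $1\le t\le T$, be any sequence in $\X\times\{\pm1\}$. Let $D$ be
any receiver, and let $\bar\delta$ be the average of its error probabilities
\eqref{eq:deltat}. The expected fraction $\bar\eta$ of wrong guesses made by the
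attack satisfies the following bounds.
\begin{enumerate}
\item[(a)] If $k=1$, then for every $0<\eps<1$,
\[
\bar\eta\le\frac{4\bar\delta}{\eps}+\frac{M(\eps)}{T}+e^{-K\eps/4}.
\]
\item[(b)] If $k\ge4$ and $\X$ is $(\lambda,\eps)$-dominated, then
\[
\bar\eta\le\frac{\bar\delta}{(1-2/k)\,\eps}+\frac{18k^2\lambda}{\eps T}
+e^{-K\eps/4}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
At time $t$, one trial gives an answer with probability
$a_t=\int(g_t^++g_t^-)\,dy$, and a wrong answer with probability
$e_t=\int g_t^{b_t}\,dy$. If $a_t>0$, the final guess is wrong with probability at
most
\begin{equation}\label{eq:one}
e_t/a_t+e^{-Ka_t}.
\end{equation}
Now $g_t^{b_t}$ is exactly the increase of $\varphi(S_t^+,S_t^-)$ when $t$ grows
by one. The sum of the $e_t$ therefore telescopes:
\begin{align}
\sum_{t\le T}e_t&=\int\varphi(S_{T+1}^+,S_{T+1}^-)\,dy
\le\int\min(S_{T+1}^+,S_{T+1}^-)\,dy\nonumber\\
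&\le\int\bigl(S_{T+1}^+\Pr[D(y)=-1]+S_{T+1}^-\Pr[D(y)=+1]\bigr)\,dy
=T\bar\delta .\label{eq:tele}
\end{align}
It remains to show that $a_t$ is rarely small.

(a) Let $B=\{t:a_t<\eps/4\}$. We claim that the windows indexed by $B$ form a good
code. With the maximum of an empty set equal to zero, we have pointwise
\[
\sum_{t\in B}w_t-\max_{t\in B}w_t
=\sum_{t\in B}\min\Bigl(w_t,\max_{s\in B,\,s<t}w_s\Bigr)
\le\sum_{t\in B}\min(w_t,S_t).
\]
Integrating and using Lemma~\ref{lem:pot}(ii), we get
\[
|B|-\int\max_{t\in B}w_t\,dy\le4\sum_{t\in B}a_t\le\eps|B| .
\]
By \eqref{eq:code}, $|B|\le M(\eps)$. For $t\notin B$ the quantity \eqref{eq:one}
is at most $4e_t/\eps+e^{-K\eps/4}$. Summation with \eqref{eq:tele} proves (a).

(b) Put $\kappa=1-2/k\ge1/2$ and
\[
\beta_t=\int w_t\,\mathbf 1[\,w_t\le\lambda q,\ S_t<8k^2w_t\,]\,dy .
\]
Domination and Lemma~\ref{lem:pot}(iii) give $a_t\ge\kappa(\eps-\beta_t)$. Fix $y$,
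and let $t$ be the last time at which the indicator equals one, if there is such
a time. The sum of the integrands over all times is then at most
$S_t+w_t\le9k^2w_t\le9k^2\lambda q$. Hence $\sum_t\beta_t\le9k^2\lambda$.

If $\beta_t\ge\eps/2$, bound the probability of a wrong guess by $2\beta_t/\eps$.
Otherwise $a_t\ge\eps/4$ and, because $e_t\le a_t$,
\[
\frac{e_t}{a_t}\le\frac{e_t+\kappa\beta_t}{a_t+\kappa\beta_t}
\le\frac{e_t}{\kappa\eps}+\frac{\beta_t}{\eps}.
\]
In both cases the probability of a wrong guess is at most
$e_t/(\kappa\eps)+2\beta_t/\eps+e^{-K\eps/4}$. Summation proves (b).
\end{proof}

The attack never uses the set $\X$. In the bounds we may therefore replace $\X$ by
the set of windows that the actual key can produce, although the attacker does
not know this set.

Nor does she need all the earlier plaintext. Take a message of at least $T$ bits,
choose $j$ uniformly in $\{0,\ldots,T-1\}$, and reveal the bits at $j$ random
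positions. Apply Theorem~\ref{thm:attack} to the first $T$ terms of a random
ordering of the message. It shows that the same bounds hold for her expected
error rate on all the remaining positions, with $\bar\delta$ now averaged over the
whole message.

\begin{theorem}\label{thm:main}
The bounds \eqref{eq:main} hold for every channel, every set $\X$ and all
$0<12\delta<\eta<1/2$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:attack}(a) with $\eps=12\delta/\eta$,
$T=\lceil3M(\eps)/\eta\rceil$ and $K=\lceil(4/\eps)\ln(3/\eta)\rceil$. Since
$\E\bar\delta\le\delta$, each of the three terms has expectation at most $\eta/3$.

For the lower bound we may assume $M=M(\delta/2)\ge4$. In a code of this size and
average error $\delta/2$, at least half of the words have error probability at
most $\delta$. They form an $(\lceil M/2\rceil,\delta,\delta)$-code. By
Proposition~\ref{prop:counter} there is a $\delta$-reliable system on which every
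attack errs with probability $1/2$ at each of the first $\lfloor M/4\rfloor$ bits.
Hence $T_1\ge\lfloor M/4\rfloor+1$.
\end{proof}

The following form is convenient for numerical estimates.

\begin{corollary}\label{cor:num}
Suppose that, for each key, the set of windows is $(\lambda,1/2)$-dominated, and
that the system is $10^{-3}$-reliable. With $k=1$, $K=100$ and $T\ge400\lambda$,
the attack has an expected error rate below $3\%$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:conv} gives $M(1/4)\le4\lambda$. Theorem~\ref{thm:attack}(a) with
$\eps=1/4$ bounds the error rate by $0.016+0.01+e^{-6.25}<0.03$.
\end{proof}

\begin{rules}
If a key is to keep the attacker's error rate above $\eta$ for $T$ bits, the
windows produced under a single key should contain a code of about $\eta T/3$
words with error probability $12\delta/\eta$. A larger key space is no substitute.
\end{rules}

\subsection{A universal distinguishing attack}

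Against a memoryless transmitter, submit $T$ independent uniform bits $b_t$ and
record the windows $x_t$. Put $S=\sum_{s\le T}w_s$, draw $y_t$ from $w_t$
independently for each $t$, and compute
\[
\widehat U=\sum_{t\le T}\frac{b_t\sum_{s\ne t}b_sw_s(y_t)}{S(y_t)} .
\]
Answer ``real'' if $\widehat U>12\sqrt T$. This takes $T^2$ evaluations of a
density. For a noiseless channel on a finite alphabet, $\widehat U$ reduces to the
statistic of Chan, Diakonikolas, Valiant and Valiant \cite{CDVV}.

\begin{theorem}\label{thm:dist}
Let the system be memoryless and $\delta$-reliable. Suppose that, for each key,
the set of windows is $(\lambda,\eps)$-dominated, with $\theta=\eps-2\delta>0$. If
\[
T\ge\max\bigl(44\,\lambda^{2/3}\theta^{-2},\ 10^5\,\theta^{-6}\bigr),
\]
then the attack has advantage greater than $0.95$.
\end{theorem}

\begin{proof}
Fix the key. In both the real and the ideal case, the pairs $(x_t,b_t)$ are
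independent copies of a pair $(x,b)$. Given these pairs, the mean of $\widehat U$
is
\[
U=\int F\,dy,\qquad F=\frac1S\sum_{s\ne t}b_sb_tw_sw_t ,
\]
where the sum is over ordered pairs and $F=0$ if $S=0$.

\emph{Concentration.} We have $|F|\le S$. Adding to the sample a pair with sign
$b$ and density $w$ changes $F$ by
\[
\frac{w\,\bigl(2b\sum_sb_sw_s-F\bigr)}{S+w},
\]
which is at most $3w$ in absolute value. So replacing one pair changes $U$ by at
most $6$. By McDiarmid's inequality, a deviation of $U$ from $\E U$ by $9\sqrt T$
in a given direction has probability at most $e^{-9/2}$. Given the pairs,
$\widehat U$ is a sum of $T$ independent terms in $[-1,1]$. By Hoeffding's
inequality, the same bound holds for a deviation of $\widehat U$ from $U$ by
$3\sqrt T$.

In the ideal case the signs are independent of the windows, so $\E U=0$. If we
show that $\E U\ge24\sqrt T$ in the real case, the advantage is at least
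$1-4e^{-9/2}>0.95$.

\emph{The real mean.} Put $\psi(y,\tau)=\E\bigl[b\,w_x(y)e^{-\tau w_x(y)}\bigr]$.
Writing $1/S=\int_0^\infty e^{-\tau S}d\tau$ and using independence, we obtain
\[
\E U=T(T-1)\int\!\!\int_0^\infty\psi(y,\tau)^2
\bigl(\E e^{-\tau w_x(y)}\bigr)^{T-2}\,d\tau\,dy .
\]
Fubini's theorem applies because $\sum_{s\ne t}w_sw_t/S\le S$ and $\int S\,dy=T$.
Let $p(y)=\E w_x(y)$ and $\mu=\lambda q+Tp$, so that $\int\mu\,dy=\lambda+T$. Only
points with $\mu(y)>0$ contribute. Substitute $\tau=u/\mu(y)$. By Jensen's
inequality the last factor is at least $e^{-\tau Tp}\ge e^{-u}$. Together with the
Cauchy--Schwarz inequality in $y$, this gives
\[
\E U\ge\frac{T(T-1)}{\lambda+T}\int_0^\infty e^{-u}
\Bigl(\int\bigl|\psi\bigl(y,u/\mu(y)\bigr)\bigr|\,dy\Bigr)^2du .
\]

Let $\bar D(y)\in[-1,1]$ be the mean output of the receiver. Then
$1-b\bar D(y)=2\Pr[D(y)\ne b]$, and
\begin{align*}
\int|\psi|\,dy\ge\int\bar D\psi\,dy
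&=\E\int w_xe^{-uw_x/\mu}\,dy-\E\int(1-b\bar D)\,w_xe^{-uw_x/\mu}\,dy\\
&\ge\eps e^{-u}-2\delta .
\end{align*}
Here we used that $w_x\le\mu$ wherever $w_x\le\lambda q$. Since
\[
\int_0^\infty e^{-u}\max(\eps e^{-u}-2\delta,0)^2\,du
=\frac{\theta^3}{3\eps}\ge\frac{\theta^3}3,
\]
we get $\E U\ge T^2\theta^3/(12\max(\lambda,T))$. The hypothesis on $T$ implies
$T^{3/2}\theta^3\ge288\max(\lambda,T)$. Thus $\E U\ge24\sqrt T$.
\end{proof}

\begin{rules}
A transmitter that encrypts each bit independently should be credited with at
most about $\lambda^{2/3}$ bits per key against distinguishing attacks. To go
further it must carry a state, such as a counter, from one bit to the next.
\end{rules}

\subsection{Chaos-specific bounds}
\label{sec:chaos}

A chaotic generator of low dimension uses only a small part of the signal space,
which limits its security even on a good channel. In this subsection the channel
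adds standard Gaussian noise to each of $n$ real samples.

Consider a transmitter with state $s_j$ in a subset of $[0,1]^d$, which emits
$G_{m_j}(s_j)$ and moves to $s_{j+1}=F_{m_j}(s_j)$. Here $m_j$ is the plaintext
symbol in force at sample $j$, and the maps depend on the key in any way. This
form includes masking, switching and parameter modulation by a digital message.
Suppose that at most $2^\ell$ strings of symbols can occur in a window, and that
each $G_m$ is $A$-Lipschitz for the maximum norm, with $A>0$.

\begin{corollary}\label{cor:chaos}
For each key the set of windows is $(\lambda,1/2)$-dominated, with
\begin{enumerate}
\item[(a)] $\lambda=2^{\ell+1}\lceil A\sqrt n\,\Lambda^{n-1}\rceil^d$, if each
$F_m$ is $\Lambda$-Lipschitz with $\Lambda\ge1$;
\item[(b)] $\lambda=2^{\ell+1}\lceil2^{n-1}A\rceil$, if $d=1$ and each $F_m$ is a
skew tent map of $[0,1]$ onto itself, whatever its parameter.
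\end{enumerate}
\end{corollary}

\begin{proof}
Suppose that $R$ Euclidean balls of radius one cover the windows. Let $q$ be the
average of the $R$ Gaussian densities centred at their centres. If $x$ is in the
ball with centre $\xi$ and $y=x+z$, then
\[
\ln\frac{w_x(y)}{q(y)}\le\ln R+\ln\frac{w_x(y)}{w_\xi(y)}
=\ln R+\tfrac12|x-\xi|^2+\langle x-\xi,z\rangle .
\]
With probability at least $1/2$ this is at most $\ln R+\frac12<\ln(2R)$. So we may
take $\lambda=2R$.

Now fix one of the strings of symbols. In case (a), divide the cube into cells of
side $1/\lceil A\sqrt n\,\Lambda^{n-1}\rceil$. Two initial states in the same cell
give samples that differ by at most $1/\sqrt n$, so one ball per cell is enough.
In case (b), a composition of $j$ such maps has $2^j$ monotone branches and total
variation $2^j$. The windows therefore lie on a curve of length less than $2^nA$,
which is covered by $\lceil2^{n-1}A\rceil$ balls.
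\end{proof}

The skew tent map is recommended in \cite{AL03} because it is chaotic for every
parameter. Take $n=20$, $\ell=2$ and $A=128$; a signal uniform on an interval of
this length is about $31$~dB above the noise. Then $\lambda=2^{29}$. If the system
is $10^{-3}$-reliable, Corollary~\ref{cor:num} breaks it with fewer than $2^{38}$
known bits, even if the parameters are secret real numbers of infinite precision.

\begin{rules}
A synchronized chaotic scheme should not claim more bits of security than about
$\log_2\lambda$, with $\lambda$ as in Corollary~\ref{cor:chaos}. This number
depends on the dimension, the stretching rate and the synchronization time, and
not on the precision of the parameters.
\end{rules}

\section{The channel}
\label{sec:channel}

We finally allow every signal of limited power. Let
$\X=\{x\in\mathbb R^n:|x|^2\le nP\}$ and $y=x+z$, with $z$ standard Gaussian.
Filtering and attenuation are included by letting $x$ be the noiseless signal at
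the input of the receiver, which the attacker can compute. Put
\[
C=\tfrac12\ln(1+P),\qquad V=\frac{P(P+2)}{2(1+P)^2},\qquad
L(\eps)=nC+\sqrt{nV}\,\Phi^{-1}(\eps).
\]
The next lemma is a variant of the normal approximation of \cite{Hayashi,PPV}. We
include the proof because we need to control undetected errors.

\begin{lemma}\label{lem:gauss}
\begin{enumerate}
\item[(i)] For all $n$ and $P$, the set $\X$ is
$(e^{nC+\sqrt{nV}},1/2)$-dominated.
\item[(ii)] Fix $P>0$ and a compact interval $J\subset(0,1)$. There is a constant
$c$ such that, for all large $n$ and all $\eps\in J$, the set $\X$ is
$(e^{L(\eps)+c},\eps)$-dominated and contains an $(M,\eps,1/n)$-code with
$\ln M\ge L(\eps)-3\ln n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q$ be the centred Gaussian density with covariance $(1+P)I$. Then
\[
\iota(x,y):=\ln\frac{w_x(y)}{q(y)}
=nC+\frac{|x|^2+2\langle x,z\rangle-P|z|^2}{2(1+P)} .
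\]
Put $\Delta=nP-|x|^2\ge0$. This variable has mean $nC-\Delta/(2(1+P))$ and
variance $\sigma_x^2=nV-\Delta/(1+P)^2$. Cantelli's inequality gives (i).

For (ii), rotate $x$ so that its coordinates are equal. Then $\iota$ is a sum of
$n$ independent, identically distributed terms. Their variance is bounded below
and their third absolute moment is bounded above, uniformly in $x\in\X$. Put
$\zeta=\Phi^{-1}(\eps)$. The Berry--Esseen theorem gives, uniformly in $x$ and in
the real number $a$,
\begin{equation}\label{eq:BE}
\Pr[\iota\le L(\eps)+a]=\Phi\Bigl(\zeta+\frac{a+r_x}{\sigma_x}\Bigr)+O(n^{-1/2}),
\end{equation}
where $r_x=\Delta/(2(1+P))+(\sqrt{nV}-\sigma_x)\zeta$. Since
$\sqrt{nV}-\sigma_x=O(\Delta/\sqrt n)$, we have $0\le r_x\le\Delta$ for large $n$.
Also $\sigma_x\le\sqrt{nV}$. So for a large constant $c$ and $a=c$, the
probability \eqref{eq:BE} is at least $\eps$ for all $x\in\X$. This is the
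domination claim. For $a=-c$, it is at most $\eps-1/n$ on the shell
$0\le\Delta\le1$.

Put $L'=L(\eps)-c$ and $M=\lfloor e^{L'}/n^2\rfloor$. Draw $2M$ independent words
from the centred Gaussian law with covariance $PI$, conditioned on the shell. By
Stirling's formula for the $\chi^2$ density, the shell has probability at least
$c_0/\sqrt n$ with $c_0>0$. A random word $\xi$ therefore satisfies
$\E w_\xi(y)\le\sqrt n\,q(y)/c_0$. By Markov's inequality, for every $y$,
\[
\Pr[\iota(\xi,y)>L']\le\sqrt n\,e^{-L'}/c_0 .
\]
Decode to the unique word with $\iota>L'$, and declare an erasure if there is no
such word or more than one. The probability that a word which was not sent passes
this test is $O(n^{-3/2})$ on average. Fix a code that attains the average and
keep its best $M$ words. For each of them this probability is at most $1/n$ when
$n$ is large. The word sent fails the test with probability at most $\eps-1/n$.
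\end{proof}

\begin{theorem}\label{thm:gauss}
Fix $P>0$ and $0<\delta<\eta<1/2$. Then \eqref{eq:law1} and \eqref{eq:law2} hold
as $n\to\infty$.
\end{theorem}

\begin{proof}
Changing $\eps$ by $O(n^{-1/2})$, or $n$ by one, changes $L(\eps)$ by $O(1)$. We
take $n$ large throughout.

\emph{Upper bound on $T_1$.} Put $\eps=\delta/\eta+n^{-1/2}$ and
$\lambda=e^{L(\eps)+c}$. Apply Theorem~\ref{thm:attack}(b) with $k=n$,
$K=\lceil(4/\eps)\ln n\rceil$ and $T=\lceil n^3\lambda\rceil$. The expected error
rate is at most $\delta/\eps+O(1/n)$. This is below $\eta$, since
$\eta-\delta/\eps$ is positive and of order $n^{-1/2}$.

\emph{Lower bound on $T_1$.} Put $\rho=2\eta+n^{-1/2}$ and
$\eps=2\delta/\rho-2/n=\delta/\eta+O(n^{-1/2})$. Take the code of
Lemma~\ref{lem:gauss}(ii) of length $n-1$. For each bit, independently with
probability $\rho$, send a zero sample followed by the window of the counter
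cipher. Otherwise send $(b_t\sqrt{nP},0,\ldots,0)$. The receiver outputs the sign
of the first sample if its absolute value exceeds $\sqrt{nP}/2$, and decrypts the
other samples if not. Its error probability is at most
\[
\frac\rho2\Bigl(\eps+\frac1{n-1}\Bigr)+2e^{-nP/8}\le\delta .
\]
By Proposition~\ref{prop:counter}, every attack errs with probability at least
$\rho/2>\eta$ at each of the first $\lfloor M/2\rfloor$ bits.

\emph{Upper bound on $T_2$.} Apply Theorem~\ref{thm:dist} with
$\eps=2\delta+n^{-1/2}$ and $\lambda=e^{L(\eps)+c}$. It gives
$T_2\le\lceil\max(44\,n\lambda^{2/3},10^5n^3)\rceil$.

\emph{Lower bound on $T_2$.} Put $\gamma=n^{-1/2}$ and $\eps=2\delta-\gamma-1/n$.
Apply Proposition~\ref{prop:decoy} to the code of Lemma~\ref{lem:gauss}(ii), with
$T=\lfloor M^{2/3}/n\rfloor$. The system is $\delta$-reliable. Every attack with at
most $T$ queries has advantage $O(n^{-5/4})$, so $T_2>T$.
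\end{proof}

In the first part of this proof a guess costs $O(Tn\ln n)$ arithmetic operations.
So \eqref{eq:law1} also gives the logarithm of the attacker's work per bit.

There is a simple bound that holds for every bandwidth. Let $\mathcal E=nP/2$,
which is the energy allowed in one window divided by the one-sided noise density.
Since $C\le P/2$ and $V\le P$, Lemma~\ref{lem:gauss}(i) shows that
Corollary~\ref{cor:num} applies with
\begin{equation}\label{eq:energy}
\lambda=\exp\bigl(\mathcal E+\sqrt{2\mathcal E}\,\bigr).
\end{equation}

Rule~14 of \cite{AL03} names a signal-to-noise ratio of $-30$~dB, that is,
$P=10^{-3}$. (If it is read as noise $30$~dB below the signal, the relevant
example is that of Sec.~\ref{sec:chaos}.) Take $P=10^{-3}$ and $\delta=10^{-3}$.

\begin{enumerate}
\item If $n\le10^4$, then \eqref{eq:energy} gives $\lambda<3510$. Every system is
read with an error rate below $3\%$ from $1.5\times10^6$ known bits.
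\item If $n\le7\times10^4$, then $\lambda<2^{63}$. With $T=\lceil400\lambda\rceil$,
the number $KTn$ of samples processed in one guess is below $2^{95}$. This is less
than the $2^{100}$ trials that Rule~13 is meant to impose.
\item If $n=3.2\times10^5$, choose $2^{102}$ words with independent uniform entries
$\pm\sqrt P$. Two words at Hamming distance $j$ are confused with probability at
most $e^{-jP/2}$. The average error probability is therefore at most
\[
2^{102}\Bigl(\frac{1+e^{-P/2}}2\Bigr)^n\le e^{70.8-79.9}<\frac\delta2 .
\]
As in the proof of Theorem~\ref{thm:main}, the counter cipher then protects
$2^{100}$ bits perfectly.
\end{enumerate}

On this channel, the shortest window compatible with 100 bits of security thus
lies between $7\times10^4$ and $3.2\times10^5$ samples. The upper figure takes no
account of the cost of decoding.

\begin{rules}
The security level and the synchronization time should be chosen together. To
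first order, $k$ bits of security require a window with $nC\ge k\ln2$. A
memoryless transmitter that must resist $2^k$ chosen bits requires
$nC\ge\frac32k\ln2$.
\end{rules}

\section{Conclusions}
\label{sec:concl}

A receiver that synchronizes by itself and tolerates noise can be imitated
without its key. The data needed for this are governed, on every channel, by the
size of the best code in the synchronization window. This turns the conflict
between robustness and security noted by \'Alvarez and Li into matching upper and
lower bounds, and gives conditions that can be checked from the specification of
a system.

The results have definite limits. The attacker records the signal before the
channel noise is added; we make no claim about one whose records are as noisy as
those of the receiver. The distinguishing attack is optimal in data, but takes
quadratic time. The ciphers that attain the bounds are conventional ones and send
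one bit per window. Finally, for any given design the rules above are necessary
conditions, and do not replace a proof of its security.

\end{document}
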